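\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Dsk}{\mathbb{D}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}

\begin{document}

\title[Higher connectivity of spheres]{Optimal higher connectivity results for spheres in the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in optimal ranges of degrees, a sphere in the curve complex has the homotopy groups of the ball it bounds, and a union of two consecutive spheres has the homology of the corresponding ball. In degree zero these are the connectivity theorems of Heinonen, Klein-Seetharaman and Sun. Spheres fail to be simply connected in arbitrarily large genus, but in high complexity every loop in a sphere contracts within four consecutive spheres. We also prove linear higher connectivity of the Gromov boundary, including a conjecture of Cao and Prakash.
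\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Let $\Sigma=\Sigma_{g,n}$ be the orientable surface of genus $g$ with $n$ punctures, and assume that $\xi(\Sigma)=3g-3+n$ is at least $2$. Its complexity is called \emph{low} if $\xi=2$, \emph{medium} if $\xi=3$, and \emph{high} if $\xi\geq4$.

Fix a vertex $c$ of the curve complex $\C\Sigma$. For $0\le r\le s\le\infty$, let $S_{[r,s]}$ be the full subcomplex on the curves $x$ with $r\le d(c,x)\le s$. Write
$$S_r=S_{[r,r]},\qquad B_r=S_{[0,r]},\qquad X_r=S_{[r,\infty]}.$$
Our ranges of degrees are given by
$$h=h(\Sigma)=\begin{cases}n-4&g=0,\\ 2g-2&n=0,\\ 2g-3+n&g,n\geq1,\end{cases}
\qquad
m=m(\Sigma)=\begin{cases}h&n=1,\\ h-1&n\neq1.\end{cases}$$
Harer showed that $\C\Sigma$ is homotopy equivalent to a wedge of $h$-spheres. Low, medium and high complexity correspond to $m=0$, $m=1$ and $m\geq2$.

\begin{theorem}\label{thm:one}
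For $1\le r\le s\le\infty$, the pair $(B_s,S_{[r,s]})$ is $m$-connected. In particular, $\pi_k(S_r)\to\pi_k(B_r)$ is bijective for $k<m$.
\end{theorem}

\begin{theorem}\label{thm:two}
For $1\le r<s\le\infty$ and $k<h$, the map $\rH_k(S_{[r,s]})\to\rH_k(B_s)$ is an isomorphism. Moreover, $X_r$ is $(h-1)$-connected.
\end{theorem}

Both ranges are optimal for every surface, every center and every $r\geq3$ (Proposition~\ref{prop:sharp}). Balls are connected, so the case $k=0$ says that $S_r$ is connected in medium and high complexity, and that $S_r\cup S_{r+1}$ is always connected.

One would like to remove the balls from these statements and conclude that spheres are highly connected once the complexity is large. This is false.

\begin{theorem}\label{thm:false}
Let $r\geq3$.
\begin{enumerate}
\item Suppose $g=3\ell+1$ with $\ell$ coprime to $6$, $n\le1$, and $c$ is non-separating. Then $H_1(S_{[q,r]})$ has infinite rank for all $0\le q\le r$. In particular, $S_r$ is not simply connected.
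\item In low complexity, infinitely many components of $S_r$ consist of a single edge.
\end{enumerate}
\end{theorem}

High connectivity does hold if null-homotopies may move a bounded distance outward.

\begin{theorem}\label{thm:fill}
Let $r\geq1$. If $k<m$, every map $\Sph^k\to S_r$ is null-homotopic in $S_{[r,r+3]}$. If $k<h$, every such map is null-homotopic in $S_{[r,r+K]}$, where $K$ depends only on $\Sigma$.
\end{theorem}

The same method applies to the Gromov boundary with a visual metric.

\begin{theorem}\label{thm:boundary}
There is a constant $L$ such that, for $k<h$, every map $f\colon\Sph^k\to\partial\C\Sigma$ extends to a map of $\Dsk^{k+1}$ whose image has diameter at most $L\diam f(\Sph^k)$.
\end{theorem}

\subsection{Previous results}

Wright \cite{Wright} proved that $S_r$ is connected in high complexity and that $\partial\C\Sigma$ is linearly connected. Our starting point is the following sharpening of his results in the remaining complexities.

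\begin{theorem}[Heinonen, Klein-Seetharaman and Sun \cite{HKS}]
Let $r\geq1$. In medium complexity $S_r$ is connected. In low complexity $S_r\cup S_{r+1}$ is connected, and so is the set of non-isolated vertices of $S_2$.
\end{theorem}

Theorems~\ref{thm:one} and~\ref{thm:two} extend the first two assertions to higher degrees. Theorem~\ref{thm:false}(2) shows that the third fails at every larger radius.

The closest result in positive degree is due to Cao and Prakash \cite{CP}. For $\xi\geq10$, they show that an embedded loop in $S_r$ bounds an embedded disk in $S_{[r-2,r+K]}$ for some $K=K(\Sigma)$. They expect an analogue in higher degrees, and they ask about smaller surfaces such as $\Sigma_{0,6}$. Apart from embeddedness, which we do not consider, Theorem~\ref{thm:fill} settles both points. It contracts loops in $S_{[r,r+3]}$ when $\xi\geq4$, and in $S_{[r,r+K]}$ when $\xi=3$. By Theorem~\ref{thm:false} the constant $3$ cannot be replaced by $0$. We do not know whether $1$ or $2$ suffices.

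Cao and Prakash also conjecture that $\partial\C\Sigma$ is linearly simply connected for $\xi\geq10$. Theorem~\ref{thm:boundary} proves this for $\xi\geq3$. Wright \cite{Wright} conjectured a linear version of Gabai's theorem \cite{Gabai} that $\partial\C\Sigma$ is $(\xi-2)$-connected. We obtain this whole range when $g\le1$ or $\Sigma=\Sigma_{2,0}$, and part of it otherwise. Gabai's theorem is an input to our proof.

\subsection{Organization of the proof}

In Section~\ref{sec:balls} we use surgery to fill spheres in $B_r$ within a slightly larger ball. In Section~\ref{sec:push} we follow the strategy of \cite{Wright,HKS} and push fillings away from $c$. The main new ingredient is an order in which to remove the simplices of a sphere, governed by their sets of backtracks. This order lets us induct on subsurfaces with no restriction on the topological types of curves. In Section~\ref{sec:two} we reach two consecutive spheres in degree $h-1$ by using small generators of $H_h(\C\Sigma)$. Section~\ref{sec:sharp} contains the negative results.

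\section{Subsurface projections and the topology of the curve complex}

Fix a complete hyperbolic metric of finite area on $\Sigma$, and realize curves as geodesics. Two curves \emph{cross} if their intersection number is positive. Otherwise we call them \emph{disjoint}, even if they are equal. Distances between points of $\C\Sigma$ are measured between vertices of simplices containing them; the bounded ambiguity will not matter. Let $\overline\Sigma$ be $\Sigma$ with its punctures filled in.

A \emph{domain} is a component $V$ of the complement of a possibly empty multicurve. We regard its boundary components as punctures when defining $\xi(V)$, $h(V)$ and $m(V)$. A curve \emph{cuts} $V$ if it meets $V$. The curves contained in $V$ span a subcomplex $\C V$, which is empty for a pair of pants and discrete if $\xi(V)=1$.

We write $d_V$ for the distance between subsurface projections to a domain other than pants, measured in the Farey graph if $\xi(V)=1$. We write $d_a$ for the annular distance at a curve $a$, and $T_a$ for the Dehn twist. Projections of disjoint curves, when defined, are at distance at most a constant $C_0$. If $x$ and $y$ cross $a$, then $d_a(T_a^\ell x,y)\to\infty$ as $\ell\to\infty$.

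\begin{theorem}[Bounded Geodesic Image Theorem \cite{MM2}]
There is a constant $M$ such that, if $V$ is a proper domain or an annulus and $d_V(x,y)\geq M$, then every geodesic from $x$ to $y$ has a vertex that does not cut $V$.
\end{theorem}

A \emph{pants curve} bounds a twice-punctured disk. We use two immediate consequences of the theorem.
\begin{enumerate}
\item[(B1)] Let $a$ be non-separating or a pants curve, and let $V$ be the component of $\Sigma-a$ that is not pants. If $d_V(x,y)\geq M$, every geodesic from $x$ to $y$ contains $a$.
\item[(B2)] Let $a\in S_j$ with $j\geq2$, and let $x$ cross $a$ with $d_a(x,c)\geq M$. Then $x\in X_j$, and every neighbor of $x$ in $S_{j-1}$ is a neighbor of $a$.
\end{enumerate}

\begin{theorem}[Harer \cite{Harer}; see also \cite{IJ,BBP,KLS}]\label{thm:harer}
\leavevmode
\begin{enumerate}
\item If $\xi(V)\geq1$, then $\C V$ is homotopy equivalent to a nontrivial wedge of $h(V)$-spheres.
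\item Let $p$ be a puncture and $\mathcal P$ the set of pants curves enclosing $p$. Forgetting $p$ is a homotopy equivalence from the full subcomplex on the curves not in $\mathcal P$ to $\C\Sigma_{g,n-1}$.
\end{enumerate}
\end{theorem}

The forgetful map $\C\Sigma_{g,1}\to\C\Sigma_{g,0}$ has a simplicial section, obtained by placing $p$ off all simple closed geodesics. So every ball in $\C\Sigma_{g,0}$ is a retract of a ball of the same radius in $\C\Sigma_{g,1}$.

\begin{theorem}[\cite{MM1,Klarreich,Gabai}]\label{thm:gabai}
If $\xi(W)\geq2$, then $\C W$ is Gromov hyperbolic and $\partial\C W$ is $(\xi(W)-2)$-connected.
\end{theorem}

Note that $h(W)-1\le\xi(W)-2$. We will also need the following count.

\begin{lemma}\label{lem:count}
Let $\xi(W)\geq2$ and let $\sigma$ be a nonempty multicurve in $W$. Summing over the components $V$ of $W-\sigma$, we have
$$|\sigma|+\sum_V(h(V)+1)\geq m(W)+2.$$
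\end{lemma}

\begin{proof}
The number $h+1$ is $|\chi|-1$ for planar surfaces, $|\chi|+1$ for closed surfaces, and $|\chi|$ otherwise. So each cut lowers its total by at most one. If $W$ has exactly one puncture, it has genus at least two. The first cut then creates no planar piece and does not lower the total.
\end{proof}

\section{Filling in balls}\label{sec:balls}

\subsection{Organization}

We prove the following proposition by running Hatcher's surgery flow \cite{Hatcher} and keeping track of the distance to $c$.

\begin{proposition}\label{prop:balls}
There is $K=K(\Sigma)$ such that every map $\Sph^k\to B_r$ with $k<h$ is null-homotopic in $B_{r+K}$. If $k<m$, it is null-homotopic in $B_{r+3}$.
\end{proposition}

The case $k=0$ is trivial, and the closed case follows from the once-punctured case by retraction. So we may assume $\xi\geq3$ and $n\geq1$. Fix a puncture $p$.

\subsection{Surgery}

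Define the \emph{size} of a connected graph $\Gamma\subset\overline\Sigma$ containing $p$ to be $b_1(\Gamma)+t$, where $t$ is the number of punctures on $\Gamma$. If no curve can be isotoped off $\Gamma$, its complementary regions are disks with at most one puncture. There are then $f\geq\max(1,n-t)$ regions, and $b_1(\Gamma)=2g+f-1$. Hence every graph of size less than
$$\nu=\max(2g+1,\,2g+n-1)$$
misses some curve. We have $\nu\geq m+3$. Also $\nu\geq5$, except that $\nu=4$ for $\Sigma_{1,3}$.

An \emph{arc} will mean an essential simple arc from $p$ to $p$. Let $\mathcal A$ be the complex whose simplices are sets of disjoint arcs and curves. For a simplex $\Gamma$, let $\delta\Gamma$ be the set of essential boundary curves of a regular neighborhood of $\Gamma$ in $\overline\Sigma$. It is nonempty if $\dim\Gamma\le m$, because $j$ arcs form a graph of size $j+1$. If $\Gamma\subset\Gamma'$, then $\delta\Gamma$ and $\delta\Gamma'$ are disjoint. Sending the barycenter of $\Gamma$ to that of $\delta\Gamma$, as in \cite{Harer}, defines an equivariant retraction
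$$\Psi\colon\mathcal A^{(m)}\cup\C\Sigma\to\C\Sigma.$$

Choose an oriented geodesic arc $\beta$ disjoint from $c$, and let $J$ be a closed initial ray of $\beta$. If a curve $x$ misses $J$, put $\phi_J(x)=\{x\}$. Otherwise, collapsing $J$ to $p$ turns the components of $x-J$ into a set $\phi_J(x)$ of arcs. They are essential, because a lift of a simple geodesic cannot cross two lifts of $J$ that issue from the same cusp.

The next estimate is in the spirit of the slim unicorn triangles of \cite{HPW}.

\begin{lemma}\label{lem:surgery}
If $d(c,x)=q$, every arc $\alpha\in\phi_J(x)$ is disjoint from a curve in $B_{q+K_0}$. Here $K_0=1$ if $\nu\geq5$, and $K_0$ is a constant for $\Sigma_{1,3}$.
\end{lemma}

\begin{proof}
Let $\alpha$ come from the component $I$ of $x-J$. The graph $\Theta=I\cup J\cup\{p\}$ has size $2$, and a curve missing $\Theta$ misses $\alpha$. We induct on $q$. If $q\le1$, use $c$. Otherwise let $w,v,x$ be the last three vertices of a geodesic from $c$ to $x$. We may assume that $w$ meets $\Theta$.

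Suppose that $w$ meets $J$ and some component of $w-J$ misses $I$. This gives an arc $\alpha'\in\phi_J(w)$ disjoint from $\alpha$. By induction, $\alpha'$ misses a curve $y\in B_{q-2+K_0}$. Passing from $y$ to a curve of $\delta\{\alpha'\}$, and then to a curve of $\delta\{\alpha,\alpha'\}$, proves the claim.

In the remaining case $w$ meets $I$, and each component of $w-I$ meets $J$ at most once. Collapse a compact subarc of $I$ containing $w\cap I$ to a point $o$. Then $w$ becomes a union of simple loops at $o$. Each loop misses $v$, and meets $\Theta-o$ at most once. We construct a curve $y$ disjoint from $v$ and a graph $\Gamma\supset\Theta$ of size at most $4$, with $y$ in a regular neighborhood of $\Gamma$.

If some loop is essential, call it $y$ and put $\Gamma=\Theta\cup y$. Otherwise each loop bounds a disk with at most one puncture. These disks miss $v$, and any two are nested or meet only at $o$. Since $w$ is essential, there are two punctured ones $D_1,D_2$ meeting only at $o$. Every cycle of $\Theta\cup\partial D_i$ passes through $o$. So the puncture of $D_i$ can be joined to $o$ in $D_i$ by a segment whose interior misses $\Theta$. Add the two segments to $\Theta$ to form $\Gamma$; each raises the size by one. Let $y$ be the pants curve around their union.

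In both cases $y\in B_q$. If $\nu\geq5$, some curve misses $\Gamma$. It lies in $B_{q+1}$ and misses $\alpha$. For $\Sigma_{1,3}$, the intersection number of $y$ with $\delta\{\alpha\}$ is uniformly bounded, and hence so is their distance.
\end{proof}

\subsection{Proving Proposition~\ref{prop:balls}}

\begin{proof}
The image of the given map lies in a finite subcomplex $F\subset B_r$. Let $J$ grow along $\beta$, passing one point of intersection with the curves of $F$ at a time. For each $J$ and each vertex $x$ of $F$, choose $f_J(x)\in\phi_J(x)$. The maps $f_J\colon F\to\mathcal A$ are simplicial. Consecutive ones are contiguous: in any simplex at most one curve is cut at the new point, and the resulting pieces can be isotoped off the old one. The first map is the inclusion, and the last is contiguous to the constant map $\beta$.

So our map is null-homotopic in the $(k+1)$-skeleton of the subcomplex spanned by $B_r$, $\beta$ and the arcs $f_J(x)$. For each such arc $\alpha$, Lemma~\ref{lem:surgery} gives $\delta\{\alpha\}\subset B_{r+K_0+1}$. Hence $\delta\Gamma\subset B_{r+K_0+2}$ for every simplex $\Gamma$ of this subcomplex. If $1\le k<m$, then $K_0=1$, and applying $\Psi$ finishes the proof.

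If $k+1=h=m+1$, first extend $\Psi$ over the $h$-simplices using Theorem~\ref{thm:harer}(1). They form finitely many mapping class group orbits, so their images can be chosen to have uniformly bounded diameter.
\end{proof}

We now return to an arbitrary $\Sigma$ with $\xi\geq2$. Call a function into $\C\Sigma$ \emph{$D$-continuous} if each point has a neighborhood whose image has diameter at most $D$.

\begin{corollary}\label{cor:approx}
Let $P$ be a locally finite simplicial complex of dimension at most $h$. Let $\varphi\colon P\to\C\Sigma$ be $D$-continuous, with continuous restriction to a subcomplex $P_0$. Then $\varphi$ is within distance $C(D,\Sigma)$ of a continuous map that agrees with it on $P_0$.
\end{corollary}

\begin{proof}
Subdivide until each simplex has image of diameter at most $D$. Extend from $P_0$ and the vertices, one skeleton at a time, using Proposition~\ref{prop:balls} with varying centers.
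\end{proof}

\section{Pushing away from the center}\label{sec:push}

\subsection{Organization}

For $r\geq2$, a curve lies in $X_r$ exactly when it crosses every curve of $B_{r-2}$. We consider a wider class of complexes defined by crossing conditions, and prove by induction on subsurfaces that all of them are highly connected. This gives Theorem~\ref{thm:one}. We then localize the fillings by Dehn twists to obtain Theorems~\ref{thm:fill} and~\ref{thm:boundary}.

\subsection{Definitions}

Let $A$ be a set of curves. For a curve $x$, let $N(x)$ be the set of curves of $A$ disjoint from $x$. For a domain $V$, let $N(V)$ be the set of curves of $A$ that do not cut $V$. If $x$ lies in $V$ or in its boundary, then $N(V)\subseteq N(x)$.

\begin{definition}
A family $\F$ of subsets of $A$ is \emph{admissible} on a domain $W$ if:
\begin{enumerate}
\item $\F$ is closed under taking subsets and contains $N(W)$;
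\item for every domain $V\subseteq W$, other than pants, with $N(V)\in\F$, the set $A-N(V)$ has bounded projection to $V$.
\end{enumerate}
Let $\C(W,\F)$ be the full subcomplex of $\C W$ on the curves $x$ with $N(x)\in\F$. Call $x$ \emph{generic} if $N(x)=N(W)$, and let $\G(W,A)$ be the full subcomplex on the generic curves.
\end{definition}

By (2), the non-generic curves form a bounded subset of $\C W$.

\begin{proposition}\label{prop:admissible}
If $\F$ is admissible on $W$, then $\C(W,\F)$ is $(h(W)-1)$-connected.
\end{proposition}

We induct on $\xi(W)$. For pants the assertion is vacuous. For $\xi(W)=1$ it says that the complex is nonempty, which holds because the Farey graph is unbounded. In the next two subsections, $\xi(W)\geq2$ and the proposition is assumed for domains of smaller complexity.

\subsection{Main lemma}

The following is a link argument of the kind described in \cite{HV}.

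\begin{lemma}\label{lem:main}
The complex $\C(W,\F)$ is built from $\G(W,A)$ in a number of stages bounded in terms of $\Sigma$. Each stage attaches pieces $\sigma*L_\sigma$ to a subcomplex $Y$ along $\partial\sigma*L_\sigma$. The pieces are disjoint outside $Y$, each $\sigma$ is a nonempty simplex with no generic vertex, and $\partial\sigma*L_\sigma$ is $(m(W)-1)$-connected.
\end{lemma}

\begin{proof}
Define the \emph{rank} of $E\subseteq A$ to be the largest $q\geq0$ for which there are curves $x_1,\dots,x_q$ in $W$ with
$$N(W)\subsetneq N(x_1)\subsetneq\dots\subsetneq N(x_q)\subseteq E.$$
Given such a chain, pick $u_i\in N(x_i)-N(x_{i-1})$ for $i\geq2$. Then $x_{i-1}$ crosses $u_i$ and is disjoint from the earlier $u_j$. So the subsurfaces filled by $u_2,\dots,u_i$ strictly increase, and ranks are bounded in terms of $\Sigma$. The set $N(x)$ has rank zero exactly when $x$ is generic. Otherwise every proper subset of $N(x)$ has smaller rank.

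Let $Y^q\subset\C(W,\F)$ be the full subcomplex on the curves $x$ with $N(x)$ of rank at most $q$. Fix $q\geq1$. We build $Y^q$ from $Y^{q-1}$. A \emph{type} is a set $N=N(x)\in\F$ of rank $q$. No type properly contains another. For each type choose a curve $z_N\in N-N(W)$ and a point $p_N\in z_N\cap W$.

For a simplex $\tau$ of $Y^q$, let $\tau_N$ be its set of vertices of type $N$. Let $V_N(\tau)$ be the component of $W-\tau_N$ containing $p_N$. This makes sense unless $z_N\in\tau_N$; in that case put $V_N(\tau)=\emptyset$, with $\xi(\emptyset)=-1$. The \emph{weight} of $\tau$ is
$$\sum_N\bigl(\xi(W)-\xi(V_N(\tau))\bigr).$$
It is bounded in terms of $\Sigma$, it does not increase on passing to faces, and it vanishes exactly on $Y^{q-1}$.

The \emph{core} of $\tau$ is the face that contains, for each $N$, the curves of $\tau_N$ on the boundary of $V_N(\tau)$, or just $z_N$ if $V_N(\tau)=\emptyset$. A face of $\tau$ has the same weight as $\tau$ if and only if it contains the core.

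Add the simplices in order of weight, one weight per stage. Let $\sigma$ be a core of positive weight. The simplices with core $\sigma$ are obtained by adding to $\sigma$ vertices of $Y^q$, subject only to disjointness and to the condition that no vertex of type $N$ lies in $V_N(\sigma)$. So the stage has the stated form, with
$$L_\sigma=\mathop{*}_{V}\ \C(V,\F_V).$$
Here $V$ runs over the components of $W-\sigma$. The family $\F_V$ consists of the members of $\F$ of rank less than $q$, together with the types $N$ such that $V\not\subseteq V_N(\sigma)$.

We check that $\F_V$ is admissible on $V$. It is a subfamily of $\F$ closed under subsets, so we only need $N(V)\in\F_V$. Choose $y\in\sigma$ on the boundary of $V$, and let $N=N(y)\supseteq N(V)$. If $N(V)\neq N$, then $N(V)$ has rank less than $q$. If $N(V)=N$, then every curve of $\sigma$ on the boundary of $V$ has type containing $N$, hence equal to $N$. So $V$ is a component of $W-\sigma_N$. It does not contain $p_N$, since $z_N\in N(V)$. Thus $V\not\subseteq V_N(\sigma)$, as required.

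By induction each $\C(V,\F_V)$ is $(h(V)-1)$-connected. The join $\partial\sigma*L_\sigma$ is therefore $\bigl(|\sigma|+\sum_V(h(V)+1)-3\bigr)$-connected, and Lemma~\ref{lem:count} finishes the proof.
\end{proof}

Each piece is contractible and has diameter at most two. So each stage is an $m(W)$-connected inclusion. Moreover, a sphere of dimension at most $m(W)$ in $\C(W,\F)$ can be homotoped into $\G(W,A)$, moving each point a distance in $\C W$ that is bounded in terms of $\Sigma$.

\subsection{Pushing to infinity}

Fix a curve $o$ in $W$. In this subsection, distances and Gromov products $(\cdot\,|\,\cdot)$ at $o$ are taken in $\C W$. We pass between the complex and its boundary in the manner of \cite{BM,Wright}.

\begin{lemma}\label{lem:limit}
Let $f_j\colon P\to\C W$ be continuous maps with $d(o,f_j(x))\geq j$ and $d(f_j(x),f_{j+1}(x))\le C$ for all $x$ and $j$. Then they converge to a continuous map $f_\infty\colon P\to\partial\C W$, and $(f_j(x)\,|\,f_\infty(x))\geq j-C'$ with $C'=C'(C,W)$.
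\end{lemma}

\begin{proof}
By hyperbolicity there are $\epsilon,\kappa>0$ such that every finite sequence satisfies $e^{-\epsilon(y_0|y_l)}\le\kappa\sum_i e^{-\epsilon(y_i|y_{i+1})}$. Since $(f_j(x)\,|\,f_{j+1}(x))\geq j-C$, summing a geometric series gives convergence and the estimate. The estimate is uniform in $x$, so $f_\infty$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:admissible}]
Let $f\colon\Sph^k\to\C(W,\F)$ with $k<h(W)$, so that $k\le m(W)$. Put $A_{-1}=A-N(W)$. By Lemma~\ref{lem:main}, we may assume that $f$ lies in the complex of curves crossing every member of $A_{-1}$.

For $j\geq0$, let $A_j$ be the union of $A_{-1}$ and the ball of radius $j$ about $o$ in $\C W$. With $A_j$ in place of $A$, the family of subsets of $A_j-A_{j-1}$ is admissible on $W$. Indeed, suppose all of $A_{j-1}$ cuts $V$. Then $A_{-1}$ has bounded projection to $V$ by admissibility of $\F$. Any other curve of $A_j$ that cuts $V$ is joined to $o$ by a path of length at most $j$ whose vertices all cut $V$.

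Applying Lemma~\ref{lem:main} to these families in turn, we homotope $f$ within $\C(W,\F)$ to maps $f_j$ into $\G(W,A_j)$. They satisfy the hypotheses of Lemma~\ref{lem:limit}. By Theorem~\ref{thm:gabai}, the limit extends to $F\colon\Dsk^{k+1}\to\partial\C W$.

Fix a large integer $R$ and take $j>R+C'$. For $x\in\Dsk^{k+1}$ choose $y(x)\in\C W$ with $(y(x)\,|\,F(x))\geq R$, taking $y=f_j$ on $\Sph^k$. Let $\varphi(x)$ be the vertex at distance $R$ from $o$ on a geodesic to $y(x)$. Attach a collar $\Sph^k\times[0,1]$ to the disk. On $\{x\}\times[0,1]$, let $\varphi$ run at constant speed along the rest of this geodesic, ending at $f_j(x)$.

By hyperbolicity, $\varphi$ is $D$-continuous with $D$ independent of $R$. Corollary~\ref{cor:approx}, applied to $W$, gives a null-homotopy of $f_j$ that stays at distance at least $R-C(D,W)$ from $o$. For large $R$ it lies in $\G(W,A)$.
\end{proof}

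\subsection{Proving Theorem~\ref{thm:one}}\label{sub:one}

\begin{proof}
For $j\geq1$, take $W=\Sigma$ and $A=B_{j-1}$, and let $\F$ consist of the subsets of $S_{j-1}$. This family is admissible by the path argument just given. We have $\G(\Sigma,A)=X_{j+1}$, and $\C(\Sigma,\F)=X_j$ if $j\geq2$. For $j=1$ we have $\C(\Sigma,\F)=X_0$, and the last stage of Lemma~\ref{lem:main} attaches the star of $c$ to $X_1$.

Thus for every $j\geq0$, the complex $X_j$ is built from $X_{j+1}$ by attaching pieces $\sigma*L_\sigma$ with $\sigma\subset S_j$. These pieces lie in $B_{j+1}$. For $s>j$, the same attachments build $S_{[j,s]}$ from $S_{[j+1,s]}$, so this pair is $m$-connected. Apply this for $j=0,\dots,r-1$.
\end{proof}

For $r\geq2$, Proposition~\ref{prop:admissible} says that $X_r$ is $(h-1)$-connected. Each stage is an $(h-1)$-connected inclusion, so all the intermediate complexes, including $X_1$, are $(h-1)$-connected as well. This proves the last assertion of Theorem~\ref{thm:two}.

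\subsection{Proving Theorems~\ref{thm:fill} and~\ref{thm:boundary}}

In degree $h-1$, the fillings above may travel arbitrarily far. We truncate them and then apply a large Dehn twist, as is done for paths in \cite{Wright,HKS}.

\begin{lemma}\label{lem:retract}
There is $C=C(\Sigma)$ such that for every $j\geq0$ there is a retraction of $h$-skeleta $\Phi_j\colon X_j^{(h)}\to X_{j+1}^{(h)}$ that moves points by at most $C$.
\end{lemma}

\begin{proof}
Consider one of the stages in Section~\ref{sub:one}, with its set $A$ and rank $q$. Let $\sigma*L_\sigma$ be a piece attached to $Y$, and fix $a\in\sigma$. We claim that every map $\Sph^{h-1}\to\partial\sigma*L_\sigma$ is null-homotopic in $Y$ within a uniformly bounded distance of $a$.

Since $Y$ is $(h-1)$-connected, we may assume the map extends to a simplicial map $f\colon\Dsk^h\to Y$. Let $P_0$ be the preimage of the ball of radius $R$ about $a$. Off $P_0$, replace $f(x)$ by the vertex at distance $R$ from $a$ on a geodesic to $f(x)$. The result is $D$-continuous with $D$ independent of $R$. Apply Corollary~\ref{cor:approx}, choosing $R=C(D,\Sigma)+10$. We obtain a filling in a finite subcomplex $Q$ at bounded distance from $a$. Each simplex of $Q$ either lies in $Y$ or has all its vertices at distance at least $3$ from $a$.

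Let $T$ be a high power of $T_a$. It fixes the boundary of the filling and preserves distances to $a$. So it suffices to show $TQ\subset Y$. Vertices disjoint from $a$ are fixed. For each vertex $x$ of $Q$ crossing $a$, we have
$$N(Tx)=N(x)\cap N(a).$$
This is clear if $A=\{c\}$, and follows from (B2) otherwise. In particular $Tx$ is generic if $d(a,x)\geq3$.

Now let $\tau$ be a simplex of $Q\cap Y$. If $x\in\tau$ crosses $a$, then $N(Tx)$ has rank less than $q$ unless $N(x)=N(a)$. So $T\tau\subset Y^q$, and $(T\tau)_N\subseteq\tau_N$ for each type $N\neq N(a)$. For $N=N(a)$ we have $(T\tau)_N=T(\tau_N)$ and $Tz_N=z_N$, so $V_N(T\tau)$ and $V_N(\tau)$ have the same complexity. Thus the weight does not increase, and $T\tau\subset Y$. This proves the claim.

As $\partial\sigma*L_\sigma$ is $(h-2)$-connected, we can retract the $(h-1)$-skeleton of the piece into it. The claim extends this over the $h$-simplices, with values in $Y^{(h)}$. Composing over the boundedly many stages gives $\Phi_j$.
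\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
If $k<m$, combine Proposition~\ref{prop:balls} with Theorem~\ref{thm:one} for $s=r+3$. If $k<h$, take a null-homotopy in the $h$-skeleton of the ball given by Proposition~\ref{prop:balls}, and apply $\Phi_{r-1}\circ\dots\circ\Phi_0$. The map $\Phi_j$ only moves points of $B_{j+1}$, so every point that moves ends within distance $C$ of $B_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Base Gromov products at $c$, so that the visual metric is comparable to $e^{-\epsilon(\cdot|\cdot)}$. Assume $f$ is nonconstant, and put $R=\inf_{x,x'}(f(x)\,|\,f(x'))$. Write the open disk as the union of a smaller closed disk and $\Sph^k\times[R,\infty)$. Let $\varphi(x,t)$ be a vertex of $S_{\lfloor t\rfloor}$ with $(\varphi(x,t)\,|\,f(x))\geq t-O(1)$. On the smaller disk let $\varphi$ be the constant $\varphi(x_0,R)$, for some $x_0$. Here and below, $O(1)$ depends only on $\Sigma$.

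The function $\varphi$ is $O(1)$-continuous. By Corollary~\ref{cor:approx}, a bounded change makes it a continuous map into the $h$-skeleton. By Lemma~\ref{lem:limit}, the maps $\varphi_j=\Phi_{j-1}\circ\dots\circ\Phi_0\circ\varphi$ converge to a continuous map $\varphi_\infty$ into $\partial\C\Sigma$. Since $\varphi_j(x,t)=\varphi(x,t)$ for $j\le t-O(1)$, the same lemma gives
$$(\varphi_\infty(x,t)\,|\,f(x))\geq t-O(1).$$
Likewise $(\varphi_\infty\,|\,f(x_0))\geq R-O(1)$ on the smaller disk. So $f$ and $\varphi_\infty$ together form a continuous map of the closed disk, whose image has diameter at most a constant times $e^{-\epsilon R}$.
\end{proof}

\section{Two consecutive spheres}\label{sec:two}

\subsection{Organization}

To finish Theorem~\ref{thm:two} we need injectivity in degree $h-1$. Put $\mathcal R=H_h(\C\Sigma,X_r)$. By excision, $\mathcal R=H_h(B_s,S_{[r,s]})$ for all $s\geq r$. So it is enough to prove that
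\begin{equation}\label{eq:onto}
H_h(B_{r+1})\to\mathcal R\quad\text{is surjective.}
\end{equation}
We know that $H_h(\C\Sigma)\to\mathcal R$ is surjective, because $\rH_{h-1}(X_r)=0$. A cycle of diameter at most two lies in $B_{r+1}$ or in $X_r$. We will find generators of $H_h(\C\Sigma)$ that nearly have this diameter, and deal with the exceptions.

\subsection{Standard spheres}

In this definition and the next lemma we assume $n\geq1$ and allow $\xi=1$. Distinguish one puncture.

\begin{definition}
If $g\geq1$, a \emph{standard graph} $G\subset\overline\Sigma$ is a rose with $2g$ petals, based at the distinguished puncture, that passes through all punctures and has a disk as its complement. If $g=0$, it is an embedded path through all punctures but the distinguished one. In both cases the vertices are the punctures on $G$, and the edge set $E$ has $h+2$ elements.

For $\emptyset\neq I\subsetneq E$, every boundary curve of a regular neighborhood of $I$ is essential. Choose one and call it $x_I$. Nested sets give disjoint curves, so $I\mapsto x_I$ defines a map $Z_G\colon\Sph^h\to\C\Sigma$ on the barycentric subdivision of the boundary of the simplex $E$. Different choices give contiguous maps.
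\end{definition}

\begin{lemma}\label{lem:generate}
The classes $[Z_G]$ generate $\rH_h(\C\Sigma)$.
\end{lemma}

For $n=1$ this is due to Harer and Broaddus \cite[Section 3]{Broaddus}, and for $g=0$ see also \cite{BBM}. We add punctures using the inductive description in \cite{Harer,BBP}.

\begin{proof}
For $\Sigma_{0,4}$ the lemma says that the Farey graph is connected. For $\Sigma_{g,1}$, the arc complex is contractible. Its subcomplex of non-filling systems contains the $h$-skeleton, and is homotopy equivalent to $\C\Sigma$ by $\Gamma\mapsto\delta\Gamma$ \cite{Harer}. So the boundaries of the filling systems of $2g$ arcs generate.

Otherwise let $\Sigma'$ be obtained by forgetting an undistinguished puncture $p$. The curves of $\mathcal P$ cross pairwise, and the link of each maps isomorphically to $\C\Sigma'$. By Theorem~\ref{thm:harer}, taking local classes at these vertices gives
$$H_h(\C\Sigma)\cong\ker\Bigl(\,\bigoplus_{b\in\mathcal P}\rH_{h-1}(\C\Sigma')\xrightarrow{\ \mathrm{sum}\ }\rH_{h-1}(\C\Sigma')\Bigr).$$

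Let $G'$ be a standard graph of $\Sigma'$. If $g=0$, add an auxiliary edge from one of its ends to the distinguished puncture. Isotope the graph in $\Sigma'$ so that some edge passes through $p$. Let $e_1,e_2$ be the halves of that edge, and $b_1\neq b_2$ the pants curves around them. We obtain a standard graph $G$ of $\Sigma$; when $g=0$ we discard the edge ending at the distinguished puncture, and label so that $e_1$ is kept.

The $x_I$ can be chosen so that $b_1$ and $b_2$ each occur once and no other member of $\mathcal P$ occurs. Contracting $e_1$ turns $G$ into $G'$, so the link of the vertex $\{e_1\}$ is mapped to $Z_{G'}$. Hence, up to sign, $[Z_G]$ has coordinate $[Z_{G'}]$ at $b_1$, coordinate $-[Z_{G'}]$ at $b_2$, and no others.

Finally, $\mathcal P$ is identified with the set of cusps of the universal cover of $\Sigma'$, by lifting arcs from a fixed lift of $p$. As the isotopy varies, $\{b_1,b_2\}$ runs over the endpoints of all lifted edges. These edges tile the cover by ideal polygons, so they connect all the cusps. By induction, the classes $[Z_G]$ generate the kernel.
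\end{proof}

We again assume $\xi\geq2$. Passing through $x_{I\cap J}$ or $x_{I\cup J}$ shows that
\begin{equation}\label{eq:dist}
d(x_I,x_J)\le2\quad\text{unless }J=E-I.
\end{equation}
If $g\geq1$ and $e\in E$, the complement of $G-e$ is an annulus. Its core $x_{E-e}$ is the only curve that meets $G$ in a single point of $e$. The curves $x_{\{e\}}$ and $x_{E-e}$ lie in a one-holed torus or a four-holed sphere, so they are also at distance at most two.

\begin{lemma}\label{lem:diamtwo}
If $g=0$ or $n=0$, then $H_h(\C\Sigma)$ is generated by cycles of diameter at most two.
\end{lemma}

\begin{proof}
If $g=0$, each $x_I$ surrounds a subpath. Any two meet at most twice, so they lie in a four-holed sphere or are disjoint.

If $n=0$, Theorem~\ref{thm:harer}(2) lets us work in $\Sigma_{g,1}$. We use a step of the reduction in \cite{Broaddus}. Let $\beta$ be a petal of a standard graph $G$, and put $w=x_{E-\beta}$. Dragging $w$ along half of $\beta$ to the puncture gives an arc $\alpha$ disjoint from $G$. If $\alpha$ is not already a petal, the boundary of the simplex $G\cup\alpha$ expresses $[Z_G]$ as a signed sum of the classes of those systems $(G\cup\alpha)-e$, with $e\in E$, that fill. Each of these contains $\beta$, since it must meet $w$.

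So it suffices to treat roses with petals $\alpha,\beta$ in this position. Choose $x_I=w$ whenever $\alpha\in I$ and $\beta\notin I$. Consider a complementary pair $I,E-I$ with $\alpha\in I$. If $\beta\in I$, then $w$ is disjoint from both $x_I$ and $x_{E-I}$. If $\beta\notin I$, then $x_I=w$ meets $x_{E-I}$ at most twice, and such a pair cannot fill when $g\geq2$. Now apply \eqref{eq:dist}.
\end{proof}

\subsection{Proving Theorem~\ref{thm:two}}

\begin{proof}
We prove \eqref{eq:onto}. By Lemma~\ref{lem:diamtwo} we may assume $g,n\geq1$. Assume first that $r\geq2$, or that $c$ is non-separating or a pants curve.

It suffices to treat a standard sphere $Z_G$ lying in neither $X_r$ nor $B_{r+1}$. By \eqref{eq:dist}, there is $I$ with $a=x_I\in B_{r-1}$ and $x_{E-I}\in X_{r+2}$. Both $I$ and $E-I$ have at least two elements, by the remark after \eqref{eq:dist}. Also by \eqref{eq:dist}, $x_J\in X_r$ for every $J\neq I$. Hence $a\in S_{r-1}$, and the image of $[Z_G]$ in $\mathcal R$ is represented by the cone from $a$ on an $(h-1)$-cycle $\lambda$ in $\lk(a)\cap S_r$.

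Suppose $a$ separates. Choose $f\notin I$, and choose $e$ in the component of $I$ whose neighborhood is bounded by $a$. Then $x_{\{e\}}$ and $x_{E-f}$ are curves of $S_r$ on opposite sides of $a$. If $r\geq2$, a neighbor of $a$ in $S_{r-2}$ is disjoint from one of them, which is impossible. If $r=1$, then $a=c$ is a separating curve that is not a pants curve, contrary to assumption.

So $a$ is non-separating. If $g=1$, then $a$ runs parallel to one petal and meets $G$ just once, in an edge $f$. Then $a=x_{E-f}\in X_r$, which is impossible. Hence $g\geq2$, and $V=\Sigma-a$ has $h(V)=h$. The complex $\lk(a)\cap S_r$ is spanned by the curves of $V$ that cross all of $A=B_{r-2}$, where $B_{-1}=\emptyset$. All of $A$ cuts $V$, and $\{\emptyset\}$ is admissible on $V$. By Proposition~\ref{prop:admissible}, $\lambda$ bounds in $S_r$. Capping off the cone gives a cycle in $B_r$ with the required image in $\mathcal R$.

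It remains to treat $r=1$ when $c$ separates and is not a pants curve. Here $\mathcal R=\rH_{h-1}(\lk c)$. If both sides of $c$ have positive genus, this group vanishes by Theorem~\ref{thm:harer}(1). Otherwise $c$ bounds a disk $D$ with at least three punctures. By Lemma~\ref{lem:generate}, $\mathcal R$ is generated by joins $Z_P*Z_{G'}$. Here $P$ is a path through the punctures of $D$, and $G'$ is a standard graph of the surface obtained by collapsing $D$ to a puncture.

Expand that vertex of $G'$ into $P$, attaching one half-edge to one end of $P$ and the rest to the other end. This gives a standard graph $G$ with $x_P=c$. The curve $c$ bounds a neighborhood of $J$ only if $P$ is a component of $J$, so we can choose $x_J\neq c$ for all $J\neq P$. Then $[Z_G]$ maps to $\pm[Z_P*Z_{G'}]$. The complement of the graph $E-P$ is an annulus spanned by $P$. So we can take $x_{E-P}=x_{E-e}$, where $e$ is an end edge of $P$. By \eqref{eq:dist}, $Z_G$ then lies in $B_2$.
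\end{proof}

\section{Sharpness and the structure of spheres}\label{sec:sharp}

\subsection{The ranges are optimal}

\begin{proposition}\label{prop:sharp}
Let $3\le r<s\le\infty$. Then $\rH_m(S_r)\to\rH_m(B_r)$ is not injective, and $H_h(S_{[r,s]})\to H_h(B_s)$ is not an isomorphism.
\end{proposition}

\begin{proof}
We first claim that if $\xi(V)\geq1$ and $Q\subset\C V$ is a bounded subcomplex, then some reduced $h(V)$-cycle misses $Q$ and is nonzero in $H_*(\C V,Q)$. This is clear if $\xi(V)=1$. Otherwise, suppose $V$ does not have exactly one puncture. Let $b$ be non-separating if $V$ is closed, and a pants curve if not. By Theorem~\ref{thm:harer}(1), the local homology at $b$ is nonzero in degree $h(V)$. The complement of $b$ is $(h(V)-1)$-connected, so some cycle has nonzero local class at $b$. Translate that cycle away from $Q$. If $V$ has one puncture, apply the closed case to the image of $Q$, and lift the cycle by the section.

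Choose $a\in S_{r-1}$ that is non-separating if $n\le1$ and a pants curve if $n\geq2$. To find it, start in $S_1$ and step outward using (B1) and pseudo-Anosov maps of complements. Use non-separating curves if $g\geq1$ and pants curves if $g=0$, changing type at the last step if necessary. The component $V$ of $\Sigma-a$ that is not pants has $h(V)=m$.

Let $Q'\subset S_r$ and $Q\subset\C V$ be the full subcomplexes defined by $d_V(\cdot,c)<M+C_0$. By (B1), the simplices of $S_r$ not in $Q'$ are exactly the simplices of $\C V$ not in $Q$. So the cycle given by the claim lies in $S_r$ and is nonzero in $H_m(S_r,Q')$. It bounds the cone from $a$ in $B_r$. This proves the first assertion.

It follows by excision that $H_{m+1}(B_s,S_{[r,s]})=H_{m+1}(\C\Sigma,X_r)$ is nonzero. If $n\neq1$, then \eqref{eq:onto} shows that the second map is not surjective. If $n=1$, then $H_{h+1}(\C\Sigma)=0$ shows that it is not injective.
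\end{proof}

\subsection{Rigid pentagons}

\begin{definition}
A \emph{rigid pentagon} is a $5$-cycle of curves in which any two non-consecutive vertices cross and have exactly one common neighbor in $\C\Sigma$.
\end{definition}

Every curve of $\Sigma_{0,5}$ lies on a rigid pentagon, since $\C\Sigma_{0,5}$ has no cycles of length $3$ or $4$ \cite[Lemma 6.1]{Wright}. On a closed surface, every vertex of a rigid pentagon is non-separating. Otherwise its two neighbors, which cross, would lie on one side of it, and each curve on the other side would be a further common neighbor.

\begin{cons}\label{cons}
On the set $\mathbb F_{11}\cup\{\infty\}$, let $\tau(x)=3x$ and
$$\sigma_0=(\infty\ 2)(0\ 8)(1\ 3)(4\ 7)(5\ 9)(6\ 10).$$
For $i\in\mathbb Z/5$ put $\sigma_i=\tau^i\sigma_0\tau^{-i}$. Then
\begin{align*}
\sigma_0\tau&=(\infty\ 2\ 10\ 0\ 8)(3\ 5\ 7\ 6\ 4),\\
\sigma_1&=(\infty\ 6)(0\ 2)(3\ 9)(1\ 10)(4\ 5)(7\ 8).
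\end{align*}
Hence $\sigma_0\sigma_1\cdots\sigma_4=(\sigma_0\tau)^5=1$. Applying $\sigma_0$ and $\sigma_1$ alternately visits $\infty,2,0,8,7,4,5,9,3,1,10,6$. So each group $\langle\sigma_i,\sigma_{i+1}\rangle$ is transitive.

Double a right-angled hyperbolic pentagon with vertices $q_i$. Take the $12$-sheeted branched cover of the double with monodromy $\sigma_i$ around $q_i$. It is a closed hyperbolic surface of Euler characteristic $24-30$, and so of genus $4$. By transitivity, the preimage $\gamma_i$ of the side $q_iq_{i+1}$ is a single simple closed geodesic. The complement of two consecutive sides in the double is an open regular neighborhood of the opposite side. So the complement of $\gamma_i\cup\gamma_{i+1}$ is an annulus with core $\gamma_{i+3}$. Therefore $(\gamma_0,\gamma_2,\gamma_4,\gamma_1,\gamma_3)$ is a rigid pentagon.

Now let $\ell$ be coprime to $6$. The $\gamma_i$ are non-separating, and five hyperplanes cannot cover a vector space over a field with at least five elements. By the Chinese remainder theorem, some homomorphism $H_1(\Sigma_{4,0})\to\mathbb Z/\ell$ sends every $\gamma_i$ to a generator. In the associated cyclic cover, the five curves and the five annuli have connected preimages. This gives a rigid pentagon in genus $3\ell+1$.
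\end{cons}

\begin{lemma}\label{lem:pentagon}
Let $\Sigma$ be $\Sigma_{0,5}$ or a closed surface, and let $c$ lie on a rigid pentagon. For each $r\geq3$ there is a rigid pentagon $(t,z,u,u',z')$ such that $t\in S_r$ and the neighbors of $t$ in $S_{r-1}$ are exactly $z$ and $z'$.
\end{lemma}

\begin{proof}
Let $\Pi=(a,b,c,c',b')$ be a rigid pentagon. Let $T$ be a high power of $T_a$, and put $t=Tc'$. There are paths $c,b,Tc,t$ and $c,c',b',t$. By the Bounded Geodesic Image Theorem, every geodesic from $c$ to $t$ has an interior vertex disjoint from $a$. This vertex is adjacent to $c$ or to $t$, so by rigidity it is $b$ or $b'$ respectively. Now $b$ crosses $t$, and their only common neighbor is $Tc$. Likewise $b'$ crosses $c$, and their only common neighbor is $c'$. So the two paths are the only geodesics, and $T\Pi$ proves the case $r=3$.

To pass from $r$ to $r+1$, let $V$ be the component of $\Sigma-c$ that is not pants. Choose a curve $c_1$ in $V$ of the same topological type in $\Sigma$ as $c$, with $d_V(c_1,t)\geq M$. By (B1), every geodesic from $c_1$ to $t$ passes through $c$. Apply a mapping class that takes $c_1$ to $c$.
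\end{proof}

\subsection{Proving Theorem~\ref{thm:false}}

\begin{proof}
Suppose first that $\Sigma$ is $\Sigma_{0,5}$ or one of the closed surfaces of Construction~\ref{cons}. Take the pentagon of Lemma~\ref{lem:pentagon}. For large $i$, put $u_i=T_t^iu$ and $u_i'=T_t^iu'$, so that $(t,z,u_i,u_i',z')$ is rigid. Then (B2) applies to every curve that crosses $t$ and is disjoint from $u_i$ or $u_i'$. Such a curve lies in $X_r$, and it lies in $S_r$ exactly when it is adjacent to $z$ or $z'$. In particular, $u_iu_i'$ is an edge of $S_r$.

Let $x\in B_r$ be a neighbor of $u_i$. If $x$ is disjoint from $t$, then $x=z$ by rigidity. If $x$ is adjacent to $z'$, then $x=u_i'$. So every neighbor of $u_i$ in $B_r$, other than $z$ and $u_i'$, is adjacent to $z$. The symmetric statement holds for $u_i'$.

In $\C\Sigma_{0,5}$ there are no triangles, so $u_iu_i'$ is a component of $S_r$. Since $\C\Sigma_{1,2}\cong\C\Sigma_{0,5}$, this proves (2).

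In the closed case, the third vertex of a triangle of $B_r$ containing $u_iu_i'$ would be a common neighbor of $z$ and $u_i'$ other than $u_i$. So there is no such triangle, and the cochain dual to this edge is a cocycle on $B_r$. Close up each edge $u_iu_i'$ to a loop through the connected complex $B_{r-1}$. These loops are dual to the cocycles, so $H_1(B_r)$ has infinite rank. The same holds for $n=1$ by retraction. Finally, $H_1(S_{[q,r]})$ surjects onto $H_1(B_r)$ by Theorem~\ref{thm:one}. This proves (1).
\end{proof}

\end{document}
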